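# A short proof of the uniform-in-time Gross–Pitaevskii limit for Bose mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chong, Lee and Sun proved that the dynamics of a two-component Bose gas converges to the Gross–Pitaevskii (GP) dynamics at rate $N^{-1/2}$, uniformly in time, and they also treated a hard-core limit. We give a short, self-contained proof of both parts of their theorem. We complete two squares in the energy and differentiate one scalar built from the one- and two-point functions. The proof covers any number of species and improves the dependence on the coupling constant $\lambda$ from $e^{C\lambda}$ to $e^{C\sqrt\lambda}$.

## 1. The result

### Setting

Let $X=\mathbb R^3\times\{1,\dots,p\}$, with points $x=(\mathbf x,\sigma)$ and $y=(\mathbf y,\tau)$. Integrals over $X$ include the sum over species, and $|x-y|=|\mathbf x-\mathbf y|$. Let $\mathcal F$ be the bosonic Fock space over $L^2(X)$, with fields $a_x,a_x^*$ and number operator $\mathcal N$. Inner products are antilinear in the first slot, and $a(u)=\int\bar u(x)a_x\,dx$.

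Let $V_{\sigma\tau}=V_{\tau\sigma}\in L^2(\mathbb R^3)$ be nonnegative, radial and supported in $|\mathbf x|\le R$, with scattering lengths $\mathfrak a_{\sigma\tau}$. The potentials may depend on $N$. Put
$$\Lambda=1+\max_{\sigma,\tau}\|V_{\sigma\tau}\|_1,\qquad V(x,y)=N^2V_{\sigma\tau}(N(\mathbf x-\mathbf y)),$$
$$H=\int\nabla a_x^*\cdot\nabla a_x+\frac12\iint V(x,y)\,a_x^*a_y^*a_ya_x .$$
The GP system is
$$i\dot\phi=-\Delta\phi+v\phi,\qquad v(\mathbf x,\sigma)=8\pi\sum_\tau\mathfrak a_{\sigma\tau}|\phi(\mathbf x,\tau)|^2. \tag{1}$$

Fix $\ell>0$. For each pair of species, let $f_\ell(x,y)$ be the Neumann ground state of $-\Delta+\frac12V$ in the variable $\mathbf x-\mathbf y$ on the ball of radius $\ell$. It is normalized to $1$ on the boundary and extended by $1$. Given $\phi_0$, set
$$\kappa(x,y)=N(f_\ell(x,y)-1)\phi_0(x)\phi_0(y),$$
$$W=e^{\sqrt N(a^*(\phi_0)-a(\phi_0))},\qquad T=\exp\Big(\frac12\iint\big(\kappa\,a_x^*a_y^*-\bar\kappa\,a_xa_y\big)\Big).$$
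For a unit vector $\Xi\in\mathcal F$, put
$$\Psi_t=e^{-itH}WT\,\Xi,\qquad \Gamma_t(x,y)=\frac{\langle\Psi_t,a_y^*a_x\Psi_t\rangle}{\langle\Psi_t,\mathcal N\Psi_t\rangle}.$$

**Theorem 1.** *Let $\phi_0,\phi_0'\in L^2(X)$ and $\Xi\in\mathcal F$ be unit vectors such that*
$$\|\phi_0\|_{H^4\cap W^{2,1}},\quad\|\phi_0'\|_{H^4\cap W^{2,1}},\quad\langle\Xi,(\mathcal N+\mathcal N^2/N+H)\Xi\rangle\ \le K.$$
*Let $\phi_t'$ solve (1) with datum $\phi_0'$ and any symmetric coefficients $\mathfrak a'_{\sigma\tau}\in[0,R]$. Then for all $N\ge1$ and $t\ge0$,*
$$\operatorname{Tr}\big|\Gamma_t-|\phi_t'\rangle\langle\phi_t'|\big|\le C\Big(\frac{e^{C\sqrt\Lambda}}{\sqrt N}+\|\phi_0-\phi_0'\|_2+\max_{\sigma,\tau}|\mathfrak a_{\sigma\tau}-\mathfrak a'_{\sigma\tau}|\Big),$$
*where $C$ depends only on $p,R,\ell,K$.*

**Corollary 2** (the main theorem of [CLS]). *Let $p=2$. Take the potentials $\lambda V_1,\lambda V_2,\lambda V_{12}$, where each $V_i\in L^1\cap L^3$ is fixed, nonnegative and radial, with support $\{|\mathbf x|\le\mathfrak b_i\}$. Let the data be as in Theorem 1, with $\|\phi_0-\phi_0'\|_{H^1}\le1/N$. Then the following hold for all $N$ and all $t\ge0$.*

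1. *If $\lambda=1$ and $\mathfrak a'_i$ is the scattering length of $V_i$, the trace distance is at most $CN^{-1/2}$.*
2. *If $\lambda=\gamma\ln N$ with $0<\gamma<\frac12$ and $\mathfrak a'_i=\mathfrak b_i$, it is at most $C(N^{\gamma-1/2}+\epsilon(\lambda))$. Here $\epsilon(\lambda)=\max_i(\mathfrak b_i-\mathfrak a_i^\lambda)$, and $\mathfrak a_i^\lambda$ is the scattering length of $\lambda V_i$.*

*Proof.* In case 1, $\Lambda$ is constant. In case 2, $C\sqrt\Lambda\le\lambda+C'$ and $e^\lambda=N^\gamma$. ∎

Our $\phi_0,\phi_0'$ are the vectors $\widetilde{\boldsymbol\phi}^{(N)}_0,\boldsymbol\phi_0$ of [CLS]. That paper assumes in addition $W^{4,1}$ data and, in case 2, bounded potentials. In case 2, Theorem 1 actually gives $N^{-1/2+o(1)}$ in place of $N^{\gamma-1/2}$.

### Previous work

The GP dynamics was first derived by Erdős, Schlein and Yau [ESY], and with a rate by Pickl [P]. Benedikter, de Oliveira and Schlein [BOS] obtained the rate $N^{-1/2}$ for the data $WT\Xi$. Brennecke and Schlein [BS] obtained optimal bounds at fixed particle number. Olgiati [O] treated mixtures without an explicit rate.

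Chong, Lee and Sun [CLS] extended the method of [BOS] to mixtures and to all times. They conjugate $H$ by time-dependent Weyl and Bogoliubov transformations. They then estimate the resulting generator, its commutator with $\mathcal N$ and its time derivative. They also need a Strichartz perturbation theory for an $N$-dependent modification of (1).

The simplest earlier derivation I know is that of Brennecke and Kroschinsky [BK]. It builds on Brooks [Br] and was recently adapted to anyons by Lee and Triay [LT]. It avoids the Bogoliubov conjugation, but still analyzes an excitation Hamiltonian, its time derivative, and its commutators with renormalized operators. It treats one species at fixed particle number, with a fixed potential and a bound doubly exponential in time.

### What is new

- **No excitation Hamiltonian is formed.** We write the whole interaction as a square plus terms involving only one- and two-point functions. The energy then has no cubic or quartic remainder to estimate (Lemma 5). Its error is independent of $\Lambda$, which leads to the exponent $\sqrt\Lambda$.
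- **Only one scalar is differentiated.** The rest of the Grönwall functional is conserved. One computation with the equations for $\langle a_x\rangle$ and $\langle a_xa_y\rangle$ replaces the commutator and time-derivative estimates (Lemma 6).
- **Only the GP equation itself is used.** We need no modified equation, no Strichartz estimates and no pointwise bounds on $f_\ell$.

Several ingredients are borrowed. The field $b_x$ below, and the use of a short-range quadratic correction in the functional, come from [Br, BK]. The square in the interaction is a coherent-state version of one used for static lower bounds in [BFS, NNRT]. The use of the conserved variance of $\mathcal N$ follows [BOS]. Section 2 combines the interaction Morawetz estimate of [CKSTT] (see [CT] for systems) with a Duhamel argument in the spirit of [LS].

**Conventions.** Constants $C$ and $O(\cdot)$ depend only on $p,R,\ell,K$, and never on $N,t,\Lambda$. Since a trace distance is at most $2$, we may assume that $N$ exceeds any such constant.

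## 2. Decay of GP solutions

**Lemma 3.** *Equation (1) has a global solution $\phi_t$ with datum $\phi_0$. With $\eta(t)=\|\phi_t\|_{W^{2,\infty}}$,*
$$\sup_{t\ge0}\|\phi_t\|_{H^4}+\int_0^\infty\eta\,dt\le C,\qquad \sup_{t\ge0}\|\phi_t-\phi_t'\|_2\le C\big(\|\phi_0-\phi_0'\|_2+\max|\mathfrak a-\mathfrak a'|\big).$$

*Proof.* Put $\theta(t)=\|\phi_t\|_\infty$. Since $H^4$ is an algebra, there is a local $H^4$ solution. It conserves the mass and the energy $E=\|\nabla\phi\|_2^2+\frac12\int v|\phi|^2$, so $\|\phi_t\|_{H^1}\le C$. The product estimate $\|v\phi\|_{H^4}\le C\theta^2\|\phi\|_{H^4}$ gives
$$\|\phi_t\|_{H^4}\le C\exp\Big(C\int_0^t\theta^2\Big).\tag{2}$$
We work on a compact interval of existence $[0,t_*]$, with constants independent of $t_*$.

*Morawetz estimate.* Define functions on $\mathbb R^3$, summing over species:
$$\nu=\sum|\phi|^2,\quad J=\sum\operatorname{Im}(\bar\phi\nabla\phi),\quad \Sigma=\sum\operatorname{Re}(\nabla\bar\phi\otimes\nabla\phi),\quad \Pi=\tfrac12\sum v|\phi|^2\ge0 .$$
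By (1) and the symmetry of $\mathfrak a$,
$$\dot\nu=-2\nabla\cdot J,\qquad \dot J=-2\nabla\cdot\Sigma+\nabla(\tfrac12\Delta\nu-\Pi).$$
Let $I=\iint\frac{\mathbf x-\mathbf y}{|\mathbf x-\mathbf y|}\cdot J(\mathbf x)\nu(\mathbf y)$, so that $|I|\le C$. Let $D\ge0$ be the Hessian of $|\cdot|$ at $\mathbf x-\mathbf y$. Integration by parts gives
$$\dot I=4\pi\int\nu^2+\iint\frac{2\Pi(\mathbf x)\nu(\mathbf y)}{|\mathbf x-\mathbf y|}+\iint D:\big[\Sigma(\mathbf x)\nu(\mathbf y)+\Sigma(\mathbf y)\nu(\mathbf x)-2J(\mathbf x)\otimes J(\mathbf y)\big].$$
The last integrand is nonnegative, because $(\mathbf e\cdot J)^2\le\nu\,(\mathbf e\cdot\Sigma\mathbf e)$ for every $\mathbf e\in\mathbb R^3$. Hence $\int\|\phi_t\|_4^4\,dt\le C$.

*Decay.* The operator $e^{it\Delta}$ maps $L^1\to L^\infty$ with norm at most $Ct^{-3/2}$, and $L^{4/3}\to L^4$ with norm at most $Ct^{-3/4}$. Also $H^2\subset W^{1,4}\subset L^\infty$ and $\|v\phi\|_{W^{1,4/3}}\le C\|\phi\|_8^2\|\phi\|_{H^1}$. Duhamel's formula therefore gives
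$$\theta(t)\le\frac C{(1+t)^{3/2}}+C\int_0^t\min\Big\{\frac{\|\phi_s\|_3^3}{(t-s)^{3/2}},\frac{\|\phi_s\|_8^2}{(t-s)^{3/4}}\Big\}\,ds.\tag{3}$$
The bounds $\|\phi\|_3\le C$ and $\|\phi\|_8^2\le\|\phi\|_6^{3/2}\theta^{1/2}$ give $\sup\theta\le C+C\sup\theta^{1/2}$. So $\theta\le C$.

Next use $\|\phi\|_3^3\le\theta$ and $\|\phi\|_8^2\le\theta\|\phi\|_4$. Integrate (3) in $t$ and split at $t-s=L$:
$$\int\theta\le C+C\int\theta\,\big(L^{-1/2}+L^{1/4}\|\phi\|_4\big)\le C+CL^{-1/2}\int\theta+CL^{5/2}\int\|\phi\|_4^4 .$$
For a large fixed $L$ this yields $\int\theta\le C$. By (2), the solution is global and bounded in $H^4$.

It follows that $\|v\phi\|_{H^4\cap W^{2,1}}\le C\theta$. Duhamel's formula now gives
$$\eta(t)\le C(1+t)^{-3/2}+C\int_0^t(1+t-s)^{-3/2}\theta(s)\,ds,$$
so $\int\eta\le C$.

*Stability.* The same bounds hold for $\phi'$, and
$$\tfrac d{dt}\|\phi-\phi'\|_2\le C(\|\phi\|_\infty^2+\|\phi'\|_\infty^2)\big(\|\phi-\phi'\|_2+\max|\mathfrak a-\mathfrak a'|\big).$$
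Grönwall's inequality completes the proof. ∎

From (1) and Sobolev's inequality we also obtain
$$\eta+\|\dot\phi\|_{H^2}+\|\ddot\phi\|_2\le C,\qquad\|\dot\phi\|_\infty\le C\eta.\tag{4}$$

## 3. Notation and elementary bounds

For a kernel $F$ on $X^2$, write $F_x=F(x,\cdot)$. Its $L^2$ norm is $\|F\|_2$ and its operator norm is $\|F\|_{\rm op}$. On kernels, $\nabla$ and $\Delta$ act on the first variable. Products of kernels are pointwise unless stated otherwise.

**Scattering.** For each pair of species, let $f(x,y)$ solve $-2\Delta f+Vf=0$ with $f\to1$ as $|x-y|\to\infty$. Put $w=1-f$ and $U=Vf$. We use the following textbook facts [LSSY, Appendix C]: $f$ is radial, $0\le f\le1$, $\mathfrak a_{\sigma\tau}\le R$, and $\int U\,d\mathbf y=8\pi\mathfrak a_{\sigma\tau}/N$. Since $-2\Delta w=U\ge0$, Newton's theorem gives the first two of the bounds
$$Nw\le\frac R{|x-y|},\quad N|\nabla w|\le\frac R{|x-y|^2},\quad \int U\,dy\le\frac CN,\quad\int V\,dy\le\frac{C\Lambda}N.\tag{5}$$

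Set
$$\Phi=\sqrt N\phi_t,\qquad G_0=\Phi\otimes\Phi,\qquad k=wG_0,$$
and write $[G]=\|w\nabla G\|_2+\|w\Delta G\|_2$ for a kernel $G$. Then
$$\|k_x\|_2\le C|\phi(x)|,\qquad[G_0]\le C,\qquad\|\nabla k\|_{\rm op}\le C.\tag{6}$$
The first two bounds follow from (5) and Hardy's inequality. The third follows from the second and the Schur test for $|\phi(x)||x-y|^{-2}|\phi(y)|$.

Define the real function $\omega$ by $\int U(x,y)|\Phi(y)|^2dy=v(x)+\omega(x)$. Since $NU$ has mass $8\pi\mathfrak a_{\sigma\tau}$ and range at most $R/N$,
$$\|\omega\|_\infty\le\frac CN\big\|\nabla|\phi|^2\big\|_\infty\le\frac{C\eta}N,\qquad\|\dot\omega\|_2\le\frac CN\big\|\nabla\partial_t|\phi|^2\big\|_2\le\frac CN.\tag{7}$$

**Fields.** Let $c_x=a_x-\Phi(x)$ and $\mathcal M=\int c_x^*c_x$. The $c_x$ satisfy the canonical commutation relations. Hence, for $\Theta\in\mathcal F$,
$$\begin{gathered}\|c^*(u)\Theta\|^2=\|c(u)\Theta\|^2+\|u\|_2^2\|\Theta\|^2\le\|u\|_2^2\,\|(\mathcal M+1)^{1/2}\Theta\|^2,\\ \int\|c(F_x)\Theta\|^2dx\le\|F\|_{\rm op}^2\,\|\mathcal M^{1/2}\Theta\|^2.\end{gathered}\tag{8}$$
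The same holds with $a,\mathcal N$ in place of $c,\mathcal M$. Define
$$b_x=c_x+c^*(k_x),\qquad P_{xy}=a_xa_y-f(x,y)\Phi(x)\Phi(y).$$
Substituting $a=c+\Phi$ gives
$$P_{xy}=c_xc_y+k(x,y)+\Phi(x)c_y+\Phi(y)c_x.\tag{9}$$

For a unit vector $\Psi$, write $\langle\cdot\rangle$ for the expectation in $\Psi$. The quantity we propagate is
$$Z=n+S+\frac{\langle(\mathcal N-N)^2\rangle}N,$$
where
$$n=1+\langle\mathcal M\rangle,\qquad S=\int\|\nabla b_x\Psi\|^2+\frac12\iint V\|P_{xy}\Psi\|^2 .$$
We use the one- and two-point functions
$$\xi(x)=\langle c_x\rangle,\qquad\beta(x,y)=\langle c_xc_y\rangle,\qquad q(x,y)=\langle P_{xy}\rangle.$$
By (9), $q=\beta+k+\Phi\otimes\xi+\xi\otimes\Phi$.

By (8) and duality, the function $y\mapsto\langle\Psi,c_y\Theta\rangle$ has $L^2$ norm at most $\sqrt n\|\Theta\|$. So does $y\mapsto\langle\Theta,c_y\Psi\rangle$. In particular, $\|\xi\|_2\le\sqrt n$ and $\|\beta\|_2\le n$.

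Finally, $\mathcal N-N=\mathcal M+c(\Phi)+c^*(\Phi)$. Therefore
$$n=\langle\mathcal N\rangle-N+1-2\operatorname{Re}\langle\Phi,\xi\rangle,\qquad\Big|\,\|\mathcal M\Psi\|-\|(\mathcal N-N)\Psi\|\,\Big|\le2\sqrt{Nn}.\tag{10}$$

## 4. The many-body estimate

Call $\Psi$ *regular* if it lies in finitely many particle sectors and is of class $H^2$ in each. Since $V_{\sigma\tau}\in L^2$, Kato's theorem says that the domain of $H$ in each sector is $H^2$. So $e^{-itH}$ preserves regularity. Along the evolution of a regular vector, $\xi$ and $\beta$ belong to $C^1(L^2)\cap C(H^2)$. In Lemmas 4–6 we take $\Psi$ regular, which justifies the computations.

The first lemma contains the cancellation due to the scattering equation. It serves for both the energy and the time derivative.

**Lemma 4.** *For $G\in H^2(X^2)$ and $F\in\{k,\beta\}$,*
$$2\langle\nabla(wG),\nabla F\rangle=\langle G,UF\rangle+O\big([G]\sqrt{nZ}\big).$$

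*Proof.* Since $-2\Delta w=U$, the error is
$$\mathcal D(F)=-\langle4\nabla w\cdot\nabla G+2w\Delta G,\,F\rangle.$$
For $F=k=wG_0$, (6) gives
$$\mathcal D(k)=-2\langle\nabla\cdot(w^2\nabla G),G_0\rangle=2\langle w\nabla G,w\nabla G_0\rangle=O([G]).$$
For $\rho=\beta+k$, integration by parts gives
$$\mathcal D(\rho)=4\langle w\nabla G,\nabla\rho\rangle+2\langle w\Delta G,\rho\rangle.$$
We have $\|\rho\|_2\le Cn$. Since $[c_y,c^*(\nabla k_x)]=\nabla k(x,y)$,
$$\nabla\rho(x,y)=\langle\Psi,c_y\nabla b_x\Psi\rangle-\langle c(\nabla k_x)\Psi,c_y\Psi\rangle.$$
By (6) and (8), $\|\nabla\rho\|_2\le\sqrt{nS}+Cn$. The claim follows from $\mathcal D(\beta)=\mathcal D(\rho)-\mathcal D(k)$. ∎

**Lemma 5.** $\ \langle H\rangle=NE+2\operatorname{Re}\langle i\dot\Phi,\xi\rangle+S+O(\sqrt{nZ})$.

*Proof.* Insert $a_x=c_x+\Phi(x)$ in the kinetic energy and $a_xa_y=P_{xy}+fG_0$ in the interaction:
$$\begin{aligned}\langle H\rangle={}&\|\nabla\Phi\|_2^2+2\operatorname{Re}\langle-\Delta\Phi,\xi\rangle+\int\|\nabla c_x\Psi\|^2\\&+\frac12\iint V\|P_{xy}\Psi\|^2+\operatorname{Re}\langle G_0,Uq\rangle+\frac12\langle G_0,U(G_0-k)\rangle.\end{aligned}$$
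By the formula for $q$, the last two terms sum to
$$\operatorname{Re}\langle G_0,U\beta\rangle+\frac12\langle G_0,Uk\rangle+2\operatorname{Re}\langle(v+\omega)\Phi,\xi\rangle+\frac12\int(v+\omega)|\Phi|^2.$$
The terms containing $\omega$ are $O(n)$ by (7).

On the other hand, (8), (6) and Lemma 4 with $G=G_0$ give
$$\begin{aligned}\int\|\nabla b_x\Psi\|^2&=\int\|\nabla c_x\Psi\|^2+2\operatorname{Re}\langle\nabla k,\nabla\beta\rangle+\|\nabla k\|_2^2+\int\|c(\nabla k_x)\Psi\|^2\\&=\int\|\nabla c_x\Psi\|^2+\operatorname{Re}\langle G_0,U\beta\rangle+\frac12\langle G_0,Uk\rangle+O(\sqrt{nZ}).\end{aligned}$$
Combine these identities and use $(-\Delta+v)\Phi=i\dot\Phi$. ∎

### The functional

Let $\chi$ be a smooth function of $|x-y|$ with values in $[0,1]$. It equals $1$ for $|x-y|\le r$ and $0$ for $|x-y|\ge2r$. For $\mu\ge1$ put
$$h=i\dot\Phi+\mu\Phi,\qquad G=\tfrac12\chi\,(h\otimes\Phi+\Phi\otimes h),\qquad m=wG,$$
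and define
$$\mathcal L=\underbrace{\langle H\rangle-NE+\mu(\langle\mathcal N\rangle-N+1)+\frac{\langle(\mathcal N-N)^2\rangle}N}_{\text{conserved}}\;-\;2\operatorname{Re}\big(\langle h,\xi\rangle-\langle m,\beta\rangle\big).$$
By Lemma 5 and (10),
$$\mathcal L=Z+(\mu-1)n+2\operatorname{Re}\langle m,\beta\rangle+O(\sqrt{nZ}).$$

By (5), the $L^2(dy)$ norm of $Nw$ over $|x-y|\le2r$ is at most $C\sqrt r$. Hence $\|m\|_2\le C\mu\sqrt r$. The constants so far are independent of $r$ and $\mu$.

First fix $r$ so small that $\|m\|_2\le\mu/4$. Then $2|\langle m,\beta\rangle|\le\mu n/2$. Next fix $\mu$ so large that
$$Z/2\le\mathcal L\le CZ.\tag{11}$$
We may assume $N\ge R/r$, so that $\chi=1$ on the support of $V$.

Estimate $h,\nabla h,\Delta h,\dot h$ in $L^2$ and $\Phi,\nabla\Phi,\Delta\Phi,\dot\Phi$ in $L^\infty$ by (4). Together with $\|h\|_\infty\le C\sqrt N\eta$, this gives
$$\|m\|_2+\|\dot m\|_2+[G]+\sup_x\|m_x\|_2\le C\eta.\tag{12}$$

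**Lemma 6.** *Along $\Psi=e^{-itH}\Psi_0$ we have $|\dot{\mathcal L}|\le C\sqrt\Lambda\,\eta Z$.*

*Proof.* Write $\simeq$ for equality up to $O(\sqrt\Lambda\,\eta Z)$.

*Equations of motion.* We have $[c_x,H]+i\partial_tc_x=-\Delta c_x+\mathcal R_x$, where
$$\begin{aligned}\mathcal R_x&=\int V(x,z)\,a_z^*a_za_x\,dz-v(x)\Phi(x)\\&=\int V(x,z)\,a_z^*P_{xz}\,dz+\int(UG_0)(x,z)\,c_z^*\,dz+\omega(x)\Phi(x).\end{aligned}\tag{13}$$
Also $[c_x,\mathcal R_y]=V(x,y)a_xa_y$, whose expectation is $Vq+UG_0$. Therefore
$$i\dot\xi=-\Delta\xi+\langle\mathcal R_x\rangle,\qquad i\dot\beta=-(\Delta_x+\Delta_y)\beta+Vq+UG_0+\langle\mathcal R_xc_y\rangle+\langle\mathcal R_yc_x\rangle .$$

*The one-point term.* Differentiating (1) gives $i\dot h=(-\Delta+v)h+i\dot v\Phi$. In the first term of the second line of (13), write $a_z^*=\bar\Phi(z)+c_z^*$. After pairing with $h$, the part with $\bar\Phi$ gives $\langle G,Vq\rangle$. The part with $c_z^*$ is bounded, using Cauchy–Schwarz and (5), by
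$$\|h\|_\infty\iint V\|c_z\Psi\|\,\|P_{xz}\Psi\|\le C\eta\sqrt{\Lambda nS}.$$
Also $|\langle h,\omega\Phi\rangle|\le C\eta$ by (7). Hence
$$i\frac d{dt}\langle h,\xi\rangle\simeq\langle G,Vq\rangle-\langle h,v\xi\rangle+i\int\dot v\,\bar\Phi\xi+\iint U(x,z)\,(\bar h\Phi)(x)\,(\Phi\bar\xi)(z).\tag{14}$$

*The two-point term.* Since $m$ and $\beta$ are symmetric,
$$i\frac d{dt}\langle m,\beta\rangle=i\langle\dot m,\beta\rangle+2\langle\nabla m,\nabla\beta\rangle+\langle m,Vq+UG_0\rangle+2\int\langle\mathcal R_x\,c(m_x)\rangle\,dx.$$
The first term is $O(\eta n)$ by (12).

Consider the last integral. The last two terms of (13) contribute $O(\eta n)$, by (8), (12) and $\|UG_0\|_{\rm op}+\|\omega\Phi\|_2\le C$. Since $P_{xz}$ commutes with $c(m_x)$, the remaining contribution is bounded by
$$\iint V\|c^*(m_x)a_z\Psi\|\,\|P_{xz}\Psi\|\le C\eta\sqrt S\,\Big(\frac\Lambda N\int\|(\mathcal M+1)^{1/2}a_z\Psi\|^2dz\Big)^{1/2}.$$
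Write $a_z=\Phi(z)+c_z$. The $z$-integral is then at most $2Nn+2\langle\mathcal M^2\rangle$, which is at most $CNZ$ by (10). So $\int\langle\mathcal R_xc(m_x)\rangle\,dx\simeq0$.

For the middle terms, Lemma 4 and (12) give $2\langle\nabla m,\nabla\beta\rangle\simeq\langle G,U\beta\rangle$. Since $wV=V-U$,
$$\langle m,Vq+UG_0\rangle=\langle G,(V-U)q+Uk\rangle.$$
Using $q-\beta-k=\Phi\otimes\xi+\xi\otimes\Phi$, and dropping $\langle h,\omega\xi\rangle$ by (7), we obtain
$$i\frac d{dt}\langle m,\beta\rangle\simeq\langle G,Vq\rangle-\langle h,v\xi\rangle-\iint U(x,z)\,(\bar h\Phi)(x)\,(\bar\Phi\xi)(z).\tag{15}$$

*Cancellation.* Subtract (15) from (14):
$$i\frac d{dt}\big(\langle h,\xi\rangle-\langle m,\beta\rangle\big)\simeq i\int\dot v\,\bar\Phi\xi+2\iint U(x,z)\,(\bar h\Phi)(x)\operatorname{Re}(\bar\Phi\xi)(z).$$
Take imaginary parts. Since $2\operatorname{Im}(\bar h\Phi)=-\partial_t|\Phi|^2$, the definition of $\omega$ gives
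$$-\tfrac12\dot{\mathcal L}\simeq\int\big(\dot v-(\dot v+\dot\omega)\big)\operatorname{Re}(\bar\Phi\xi).$$
By (7), the right side has modulus at most $\|\dot\omega\|_2\|\Phi\|_\infty\|\xi\|_2\le C\eta\sqrt n$. ∎

Now (11), Lemma 6, Grönwall's inequality and $\int\eta\le C$ give
$$Z(t)\le Ce^{C\sqrt\Lambda}Z(0)\qquad(t\ge0).\tag{16}$$
This extends to every unit vector $\Psi_0$ in the form domain of $H+\mathcal N^2$. Indeed, regular vectors are dense in that domain and $e^{-itH}$ is an isometry of it. For fixed $N$ and $t$, $Z$ is continuous in the form norm.

## 5. The initial data

**Lemma 7.** *For $\Psi_0=WT\Xi$ we have $Z(0)\le C\Lambda$.*

*Proof.* Throughout, $t=0$.

*Comparing $f_\ell$ with $f$.* Fix a pair of species and regard $V,f,f_\ell$ as functions on $\mathbb R^3$. Put
$$d=f_\ell-f,\qquad Q(u)=\int\big(2|\nabla u|^2+V|u|^2\big).$$
By the scattering equation, $f$ is $Q$-orthogonal to the decaying functions $d$ and $w$. Thus $Q(f_\ell)=Q(f)+Q(d)$ and $Q(f)=\int U\le C/N$.

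Let $\|\cdot\|_{(\ell)}$ be the $L^2$ norm on the ball of radius $\ell$. For large $N$, this ball contains the support of $V$, and $\|f\|_{(\ell)}\ge1/C$ by (5). Hardy's inequality gives $\|d\|_{(\ell)}\le CQ(d)^{1/2}$. Since $f_\ell$ minimizes the Neumann Rayleigh quotient,
$$Q(d)\le Q(f)\Big(\frac{\|f+d\|_{(\ell)}^2}{\|f\|_{(\ell)}^2}-1\Big)\le\frac CN\big(Q(d)^{1/2}+Q(d)\big).$$
For large $N$ this yields $Q(Nd)\le C$. Sobolev's inequality then gives $\|Nd\|_6\le C$.

Put $\zeta=\kappa+k=Nd\,(\phi\otimes\phi)$. Hölder's inequality gives $\|\zeta_x\|_2\le C|\phi(x)|$ and the first bound below. The other two then follow from (6):
$$\|\nabla\zeta\|_2^2+\iint V|\zeta|^2\le C,\qquad\|\kappa_x\|_2\le C|\phi(x)|,\qquad\|\nabla\kappa\|_{\rm op}\le C.\tag{17}$$

*The action of $W$ and $T$.* In the rest of this proof, products of kernels are operator products. We write $(Fa)_x=\int F(x,y)a_y\,dy$, and likewise $(Fa^*)_x$. The standard formulas are $W^*c_xW=a_x$ and $T^*a_xT=a_x+L_x$, where
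$$L=Aa+Ba^*,\qquad A=\sum_{j\ge1}\frac{(\kappa\bar\kappa)^j}{(2j)!},\qquad B=\sum_{j\ge0}\frac{(\kappa\bar\kappa)^j\kappa}{(2j+1)!}.$$
Since $\|\kappa\|_2\le C$, we can write $A=\kappa A'$ and $B=\kappa+\kappa B'\kappa$ with $\|A'\|_2+\|B'\|_2\le C$. By (17),
$$\|A_x\|_2+\|B_x\|_2\le C|\phi(x)|,\qquad|(B-\kappa)(x,y)|\le C|\phi(x)||\phi(y)|.\tag{18}$$
In particular, (8) gives $n=1+\int\|(a_x+L_x)\Xi\|^2\le C$.

*The kinetic square.* We have
$$T^*W^*\,b\,WT=a+(\kappa A'+k\bar B)a+(\zeta+\kappa B'\kappa+k\bar A)a^*.$$
Apart from $\zeta$, each term in parentheses is $\kappa$ or $k$ times a kernel of bounded $L^2$ norm. By (6) and (17), all their gradients have $L^2$ norm at most $C$. Hence
$$\int\|\nabla b_x\Psi_0\|^2\le C\langle\Xi,(H+\mathcal N+1)\Xi\rangle\le C.$$

*The variance and the potential square.* Since $[a_x,L_y]=B(x,y)$,
$$T^*a_xa_yT=a_xa_y+\kappa(x,y)+Y_{xy},\qquad Y_{xy}=L_xa_y+L_ya_x+L_xL_y+(B-\kappa)(x,y).$$
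By (8) and (18), $\|Y_{xy}\Xi\|\le|\phi(x)|u(y)+|\phi(y)|u(x)$, where
$$u(y)=C\|(\mathcal N+1)^{1/2}a_y\Xi\|+C|\phi(y)|\,\|(\mathcal N+1)\Xi\|.$$
We have $\|u\|_2^2\le C\|(\mathcal N+1)\Xi\|^2\le CN$. With (5), this gives
$$\iint\|Y_{xy}\Xi\|^2\le CN,\qquad\iint V\|Y_{xy}\Xi\|^2\le C\Lambda.$$
The first bound implies
$$\langle\mathcal M(\mathcal M-1)\rangle=\iint\|(a_xa_y+\kappa(x,y)+Y_{xy})\Xi\|^2\le CN.$$
By (10), $\langle(\mathcal N-N)^2\rangle\le CN$. The second bound, together with (9), (5) and (17), implies
$$\iint V\|P_{xy}\Psi_0\|^2\le2\iint V\|(a_xa_y+\zeta(x,y)+Y_{xy})\Xi\|^2+C\Lambda n\le C\Lambda.$$
Thus $Z(0)\le C\Lambda$. These estimates also show that $\Psi_0$ lies in the form domain of $H+\mathcal N^2$. ∎

## 6. Proof of Theorem 1

By (16) and Lemma 7, $\langle\mathcal M\rangle\le Ce^{C\sqrt\Lambda}$ in the state $\Psi_t$, for all $t\ge0$.

In $L^2(X;\mathcal F)=L^2(X)\otimes\mathcal F$, consider the two vectors
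$$x\mapsto N^{-1/2}a_x\Psi_t\qquad\text{and}\qquad x\mapsto\phi_t(x)\Psi_t .$$
The second is a unit vector, and their distance is $(\langle\mathcal M\rangle/N)^{1/2}$. This distance bounds the sine of the angle between the lines they span. The trace distance between the projections onto these lines is twice that sine.

The partial traces of the two projections over $\mathcal F$ are $\Gamma_t$ and $|\phi_t\rangle\langle\phi_t|$. A partial trace does not increase the trace norm, so
$$\operatorname{Tr}\big|\Gamma_t-|\phi_t\rangle\langle\phi_t|\big|\le2\sqrt{\langle\mathcal M\rangle/N}\le Ce^{C\sqrt\Lambda}N^{-1/2}.$$
Replacing $\phi_t$ by $\phi_t'$ costs at most $2\|\phi_t-\phi_t'\|_2$, which Lemma 3 bounds. ∎

**Remark.** For completeness, we check that $\epsilon(\lambda)\to0$ in Corollary 2. Let $f$ be the unscaled scattering solution of $\lambda V_i$, and put $\epsilon=\mathfrak b_i-\mathfrak a_i^\lambda$. Then $f(\mathfrak b_i)=\epsilon/\mathfrak b_i$ and $|f'(s)|\le\mathfrak b_i/s^2$. So $f(s)\ge\epsilon/(2\mathfrak b_i)$ for $s\ge\mathfrak b_i-\epsilon/4$, and
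$$8\pi\mathfrak b_i\ge\lambda\int V_if\ge\frac{\lambda\epsilon}{2\mathfrak b_i}\int_{|\mathbf x|\ge\mathfrak b_i-\epsilon/4}V_i .$$
Since the support of $V_i$ has radius $\mathfrak b_i$, this forces $\epsilon\to0$ as $\lambda\to\infty$.
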